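# One-sided chaining: a short proof of the set-indexed invariance principles of El Machkouri and Ouchti

Claude

*Autonomous unpublished manuscript*

**Abstract.** El Machkouri and Ouchti proved invariance principles for set-indexed sums of martingale-difference fields and of self-normalized i.i.d. fields under a bracketing entropy condition. The known proofs of such theorems truncate the summands afresh at every level of a chaining argument. We show that this is unnecessary. If one chains from above, every link after the first is nonpositive. A centered sum of nonpositive variables has a sub-Gaussian upper tail under a second-moment bound alone, so a union bound finishes the argument.

## 1. Results and background

Let $N=n^d$, $\Lambda_n=\{1,\dots,n\}^d$ and $R_i=\prod_{q=1}^d(i_q-1,i_q]$. Sums, products and maxima over $i$ run over $\Lambda_n$. For a real random field $(X_i)_{i\in\mathbb Z^d}$ and a Borel set $A\subset[0,1]^d$, put
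$$
S_n(A)=\sum_i\lambda(nA\cap R_i)X_i,\qquad U_n^2=\sum_iX_i^2,
$$
where $\lambda$ is Lebesgue measure. We use the convention $0/0=0$.

Let $\mathcal A$ be a class of Borel subsets of $[0,1]^d$, with the pseudometric $\rho(A,B)=\lambda(A\triangle B)^{1/2}$. Let $e^{\mathbb H(\varepsilon)}$ be the least size of a family of Borel sets that contains, for each $A\in\mathcal A$, sets $A^-\subset A\subset A^+$ with $\rho(A^-,A^+)\le\varepsilon$. We assume throughout that
$$
\int_0^1\sqrt{\mathbb H(\varepsilon)}\,d\varepsilon<\infty. \tag{1}
$$
Let $W$ be Brownian motion indexed by $\mathcal A$, the centered Gaussian process with covariance $\lambda(A\cap B)$. Convergence of processes means weak convergence in $C(\mathcal A)$ with the supremum norm.

Let $\mathcal F_i=\sigma(X_j:j<_{\rm lex}i)$ and $E_i=E(\,\cdot\mid\mathcal F_i)$. Let $\mathcal I$ be the $\sigma$-field of shift-invariant events of the field.

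**Theorem 1.** *Let $(X_i)$ be stationary, with $E_0X_0=0$ and $E_0X_0^2\le C$ almost surely for some constant $C$. Put $\eta=E(X_0^2\mid\mathcal I)$. Then*
$$
n^{-d/2}S_n\Rightarrow\sqrt\eta\,W,
$$
*with $W$ independent of $\eta$. In particular, the limit is $\sqrt{EX_0^2}\,W$ when $\eta$ is constant, for example when the field is ergodic.*

For an i.i.d. field, write $X_0\in DAN$ if $b_n^{-1}\sum_iX_i\Rightarrow\mathcal N(0,1)$ for some constants $b_n>0$.

**Theorem 2.** *Let $(X_i)$ be i.i.d. and centered.*

*(a) If $X_0\in DAN$, then $S_n/U_n\Rightarrow W$.*

*(b) If $S_n(A)/U_n\Rightarrow\mathcal N(0,\lambda(A))$ for one Borel set $A$ with $\lambda(A)>0$, then $X_0\in DAN$.*

These are Theorems 1 and 2 of El Machkouri and Ouchti [3], without their assumption that the sets are regular, and with two necessary corrections.

- In [3] the limit in Theorem 1 is written as $\sqrt{EX_0^2}\,W$, with no ergodicity assumption. This fails for $X_i=\zeta\epsilon_i$, where the $\epsilon_i$ are independent fair signs and $\zeta$ is independent of them and uniform on $\{1,2\}$. The limit is then $\zeta W$. Theorem 1 identifies the limit under exactly the hypotheses of [3], so it gives the printed conclusion whenever that conclusion is true.
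- The converse in Theorem 2 needs $\mathcal A$ to contain a set of positive measure, since otherwise all the processes vanish. In [3] it is quoted from Giné, Götze and Mason [5], who treat the full sum, $A=[0,1]^d$.

The counterexample in [3] concerning entropy without inclusion is a separate result and is not treated here.

### Previous proofs

For i.i.d. fields with finite variance, Theorem 1 is due to Bass [2] and to Alexander and Pyke [1]. Bass introduced chaining with a decreasing sequence of truncation levels, and Ossiander [13] developed it for empirical processes. Streamlined accounts are given by van der Vaart and Wellner [17], Pollard [14], Talagrand [15], and van de Geer and Lederer [16]. Martingale versions include those of Nishiyama [12] and van Handel [6]. To my knowledge, all existing proofs at this level of generality retain the level-by-level truncation. It remains the method in current work such as [7].

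In [3], the summands are split into infinitely many size ranges. Three families of terms are estimated using a martingale Bernstein inequality, an Orlicz-norm maximal inequality and an auxiliary process of absolute values. The truncation levels are then tuned against the entropy. The argument is repeated for Theorem 2.

### What is new

The main contribution is the tightness proof in Section 2. It has one telescoping sum and one union bound. There are no size ranges, no remainder terms caused by truncation, and no truncation levels to tune.

Its ingredients are classical. Lemma 3 is the usual exponential supermartingale argument (compare Freedman [4]). The sub-Gaussian lower tail of nonnegative sums is well known (see Maurer [11]). Nesting brackets by running minima is also standard (see [16]). The new observation is that together they make truncation unnecessary: the class of increments is symmetric, so only one tail has to be controlled.

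Section 3 deduces Theorems 1 and 2(a) from a common statement. Section 4, which is independent of the chaining, proves the converse instead of quoting [5]. Only textbook results are used without proof.

## 2. Tightness

For $f\in L^2([0,1]^d)$, with norm $\|f\|$, let $w_i(f)$ be the average of $f$ over the cell $R_i/n$. The functional $w_i$ is linear and increasing, and $w_i(\mathbf 1_A)=\lambda(nA\cap R_i)$. Moreover,
$$
\frac1N\sum_iw_i(f)^2\le\|f\|^2,\qquad \frac1N\sum_iw_i(f)^2\longrightarrow\|f\|^2. \tag{2}
$$
The inequality is Jensen's. The limit is clear for *step functions*, by which we mean functions constant on the cubes of some fixed grid. It extends to all $f$ by density.

For each $n$, let $Y_i=Y_{n,i}$ be a function of $X_i$. Suppose that
$$
E_iY_i=0,\qquad E_iY_i^2\le \frac CN,\qquad \sum_iE\big[Y_i^2;\,|Y_i|>\varepsilon\big]\to0\quad\text{for all }\varepsilon>0. \tag{3}
$$
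The last condition implies that $\max_i|Y_i|\to0$ in probability. Put
$$
Z_n(f)=\sum_iw_i(f)Y_i,\qquad Z_n(A)=Z_n(\mathbf 1_A).
$$
For a family $\xi=(\xi_i)$ in which $\xi_i$ is a square-integrable function of $X_i$, write
$$
M(\xi)=\sum_i(\xi_i-E_i\xi_i).
$$

**Lemma 3.** *Let $\sigma,h>0$, and suppose that $\sum_iE_i\xi_i^2\le\sigma^2$ almost surely. Then*
$$
\mathbb P\Big(M(\xi)>2\sigma h,\ \max_i\xi_i\le\sigma/h\Big)\le e^{-h^2}.
$$

Note that the restriction on the maximum is automatic when all $\xi_i\le0$.

*Proof.* Put $t=h/\sigma$. For every real $x$ we have $e^x\mathbf 1_{\{x\le1\}}\le1+x+x^2$. Hence
$$
E_i\big[e^{t\xi_i}\mathbf 1_{\{t\xi_i\le1\}}\big]\le\exp\big(tE_i\xi_i+t^2E_i\xi_i^2\big).
$$
By successive conditioning,
$$
E\Big[\exp\Big(tM(\xi)-t^2\sum_iE_i\xi_i^2\Big);\ \max_it\xi_i\le1\Big]\le1.
$$
On the event in the statement, the exponent exceeds $2h^2-h^2=h^2$. ∎

**Proposition 4.** *Under (1) and (3), for every $\varepsilon>0$,*
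$$
\lim_{m\to\infty}\limsup_{n\to\infty}\ \mathbb P\Big(\sup_{A,B\in\mathcal A,\ \rho(A,B)\le2^{-m}}|Z_n(A)-Z_n(B)|>\varepsilon\Big)=0.
$$

*Proof.* By scaling, assume $C=1$. Fix $m,n\ge1$ and let
$$
\mathcal D=\{\mathbf 1_A-\mathbf 1_B:\ A,B\in\mathcal A,\ \rho(A,B)\le2^{-m}\}.
$$
Since $\mathcal D=-\mathcal D$, it suffices to bound $Z_n(f)$ **from above** for $f\in\mathcal D$.

*The chain.* Put $H_k=\mathbb H(2^{-k})$. For $f=\mathbf 1_A-\mathbf 1_B\in\mathcal D$, choose brackets for $A$ and $B$ at scale $2^{-k}$, and set
$$
l_k=\mathbf 1_{A^-}-\mathbf 1_{B^+},\qquad u_k=\mathbf 1_{A^+}-\mathbf 1_{B^-}.
$$
Then $-1\le l_k\le f\le u_k\le1$ and $\|u_k-l_k\|\le2^{1-k}$. There are at most $e^{4H_k}$ possible pairs $(l_k,u_k)$.

Let $Y_i^\pm$ be the positive and negative parts of $Y_i$. For $k\ge m$ define
$$
\xi_i^k=\min_{m\le j\le k}\big(w_i(u_j)Y_i^+-w_i(l_j)Y_i^-\big).
$$
These variables decrease with $k$, and
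$$
0\le\xi_i^k-w_i(f)Y_i\le w_i(u_k-l_k)|Y_i|. \tag{4}
$$
The links of the chain are $\Delta^m=\xi^m$ and $\Delta^k=\xi^k-\xi^{k-1}$ for $k>m$. By (4),
$$
|\Delta_i^m|\le w_i(|f|+u_m-l_m)|Y_i|,
\qquad
-w_i(u_{k-1}-l_{k-1})|Y_i|\le\Delta_i^k\le0\quad(k>m).
$$
So (2) and (3) give $\sum_iE_i(\Delta_i^k)^2\le\sigma_k^2$ for every $k\ge m$, where $\sigma_k=2^{2-k}$.

*The union bound.* Put $h_k=\big(k+4(H_1+\dots+H_k)\big)^{1/2}$. As $f$ varies, there are at most $e^{h_k^2-k}$ different families $\Delta^k$. Apply Lemma 3 to each of them, with $\sigma_k$ and $h_k$.

For $k>m$, the restriction on the maximum is automatic. For $k=m$, it holds whenever $\max_i|Y_i|\le\sigma_m/h_m$, because $\xi_i^m\le|Y_i|$. Therefore, outside an event of probability at most
$$
\sum_{k\ge m}e^{-k}+\mathbb P\Big(\max_i|Y_i|>\sigma_m/h_m\Big), \tag{5}
$$
we have $M(\Delta^k)\le2\sigma_kh_k$ for all $f\in\mathcal D$ and all $k\ge m$. Summing the links gives
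$$
M(\xi^k)\le r_m:=2\sum_{j\ge m}\sigma_jh_j.
$$

Since $E_iY_i=0$, (4) and Cauchy–Schwarz give $\sum_iE_i\xi_i^k\le2^{1-k}\sqrt N$. Almost surely this holds for all of the countably many families $\xi^k$. Hence, outside the exceptional event,
$$
Z_n(f)\le\sum_i\xi_i^k=M(\xi^k)+\sum_iE_i\xi_i^k\le r_m+2^{1-k}\sqrt N.
$$
Letting $k\to\infty$ yields $\sup_{f\in\mathcal D}Z_n(f)\le r_m$.

Finally, $r_m\to0$ as $m\to\infty$, because (1) implies
$$
\sum_k2^{-k}h_k\le\sum_k2^{-k}\sqrt k+4\sum_j2^{-j}\sqrt{H_j}<\infty.
$$
The bound (5) tends to $0$ when first $n\to\infty$ and then $m\to\infty$. ∎

**Remark.** The same argument proves the equicontinuity in Ossiander's theorem [13]. Let the $X_i$ be i.i.d. with law $P$ on any measurable space, and let $f$ range over the differences of a class with finite $L^2(P)$ bracketing integral. Take $\xi_i^k=N^{-1/2}\min_{m\le j\le k}u_j(X_i)$, where the $u_j$ are upper brackets for $f$. The links satisfy the same sign and variance bounds, and the empirical process at $f$ is at most $M(\xi^k)+2^{1-k}\sqrt N$. The restriction on the first link holds with probability tending to one, because the finitely many functions $u_m$ lie in $L^2(P)$.

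## 3. The invariance principles

Put $V_n(f)=\sum_iw_i(f)^2E_iY_i^2$.

**Proposition 5.** *Assume (1) and (3). Let $\eta\ge0$ be a random variable that is measurable with respect to every $\mathcal F_i$, up to null sets. Suppose that, for every step function $f$,*
$$
V_n(f)\to\eta\|f\|^2\quad\text{in probability}. \tag{6}
$$
*Then $Z_n\Rightarrow\sqrt\eta\,W$, with $W$ independent of $\eta$.*

*Proof.* The space $(\mathcal A,\rho)$ is totally bounded, and $Z_n$ has uniformly continuous paths. In this setting, the equicontinuity in Proposition 4 and finite-dimensional convergence together imply weak convergence [17, Theorems 1.5.4 and 1.5.7]. Finite-dimensional convergence is the classical martingale central limit theorem. We include its standard proof, which is short under (3).

By (2) and (3), $|V_n(f)^{1/2}-V_n(g)^{1/2}|\le\sqrt C\,\|f-g\|$. So (6) extends to all $f\in L^2$.

Fix a bounded $f$. Put $V=\eta\|f\|^2$, $D_i=w_i(f)Y_i$ and $s_i=E_iD_i^2$. Then $s_i\le c/N$, where $c=C\|f\|_\infty^2$. Taylor's formula gives
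$$
\big|E_ie^{\mathrm iD_i}-e^{-s_i/2}\big|\le E_i\big(D_i^2\wedge|D_i|^3\big)+s_i^2.
$$
Write $\prod_ie^{\mathrm iD_i+s_i/2}-1$ as a telescoping sum in lexicographic order. Multiply by $e^{-V/2}$ and condition the $i$th term on $\mathcal F_i$. This gives
$$
\Big|Ee^{\mathrm iZ_n(f)+(V_n(f)-V)/2}-Ee^{-V/2}\Big|
\le e^{c/2}\Big(\sum_iE\big(D_i^2\wedge|D_i|^3\big)+\frac{c^2}N\Big).
$$
The right side tends to $0$ by (3). Since $V_n(f)\le c$ and $V_n(f)\to V$ in probability, it follows that
$$
Ee^{\mathrm iZ_n(f)}\to Ee^{-\eta\|f\|^2/2}.
$$
Now take $f$ to be any finite linear combination of indicators of sets in $\mathcal A$. ∎

**Proof of Theorem 1.** Take $Y_i=X_i/\sqrt N$. Condition (3) is immediate.

An invariant event can be approximated by events depending on finitely many coordinates, and these can be shifted into the past of any site $i$. So $\mathcal I\subset\mathcal F_i$ up to null sets. Thus $\eta$ has the required measurability, and the bounded stationary field $v_i=E_iX_i^2$ satisfies $E(v_0\mid\mathcal I)=\eta$.

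By the mean ergodic theorem, averages of $v_i$ over lattice boxes whose sides tend to infinity converge to $\eta$ in $L^2$. By stationarity, the position of the boxes does not matter. Given a step function, apply this to the cells lying inside each cube of its grid. Only $O(n^{d-1})$ cells are left over, so (6) holds and Proposition 5 applies. ∎

**Proof of Theorem 2(a).** Let $b_n$ be the norming constants, which necessarily tend to infinity. Put $T_i=b_n^{-1}X_i\mathbf 1_{\{|X_i|\le b_n\}}$. The classical criterion for normal convergence [8, Theorem 5.15] says that
$$
N\,\mathbb P(|X_0|>\varepsilon b_n)\to0\ \ \text{for all }\varepsilon>0,\qquad NET_0\to0,\qquad N\operatorname{Var}T_0\to1.
$$
Hence the variables $Y_i=T_i-ET_i$, which are bounded by $2$, satisfy (3). By (2), they satisfy (6) with $\eta=1$. So $Z_n\Rightarrow W$.

With probability tending to one, $T_i=X_i/b_n$ for all $i\in\Lambda_n$. On that event,
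$$
\sup_{A\in\mathcal A}|b_n^{-1}S_n(A)-Z_n(A)|\le N|ET_0|\to0,
\qquad
U_n^2/b_n^2=\sum_iT_i^2.
$$
The last sum has mean tending to $1$. Its variance tends to $0$, since for every $\varepsilon>0$ it is at most
$$
NET_0^4\le\varepsilon^2NET_0^2+N\,\mathbb P(|X_0|>\varepsilon b_n).
$$
Thus $U_n/b_n\to1$ in probability, and Slutsky's lemma finishes the proof. ∎

## 4. The converse: proof of Theorem 2(b)

This section replaces the citation of [5] in [3] and covers every set of positive measure. The idea of comparing moments comes from [5], and that of passing to a joint infinitely divisible limit comes from Mason [10]. The observation that one dominant summand creates an atom is also used in [9].

Put $a=\lambda(A)$ and $w_i=w_i(\mathbf 1_A)\in[0,1]$. We have $N^{-1}\sum_iw_i=a$, and $N^{-1}\sum_iw_i(1-w_i)\to0$ by (2). So the empirical law of the weights converges to the Bernoulli law with mean $a$.

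Let $\tau(x)=\max(-1,\min(x,1))$. The hypothesis excludes $X_0=0$ almost surely. For large $n$ we can therefore choose $b_n>0$ such that $\theta_i=X_i/b_n$ satisfies $NE\tau(\theta_0)^2=1$. Put
$$
\gamma_n=NE\tau(\theta_0),\qquad \Sigma_n=\sum_iw_i\theta_i,\qquad Q_n=\sum_i\theta_i^2.
$$
By hypothesis, $\Sigma_n/\sqrt{Q_n}\Rightarrow\mathcal N(0,a)$. We show that $\sum_i\theta_i\Rightarrow\mathcal N(0,1)$.

**Step 1: compactness.** By Chebyshev's and Markov's inequalities, the variables
$$
\sum_iw_i\tau(\theta_i)-a\gamma_n,\qquad \sum_i\tau(\theta_i)^2,\qquad \#\{i:|\theta_i|>1\} \tag{7}
$$
are bounded in probability. The last one vanishes with probability at least $(1-1/N)^N\ge1/4$. Tightness of $\Sigma_n/\sqrt{Q_n}$ therefore forces $(\gamma_n)$ to be bounded.

Next we show that $\kappa:=\lim_{K\to\infty}\limsup_nN\,\mathbb P(|\theta_0|>K)$ is zero. Choose a subsequence $n=n_j$ along which both $N\,\mathbb P(|\theta_0|>j)$ and $N\,\mathbb P(|\theta_0|>j^2)$ tend to $\kappa$. With probability tending to $\kappa e^{-\kappa}$, exactly one index $I$ has $|\theta_I|>j$, and moreover $|\theta_I|>j^2$.

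By (7), the other indices contribute $O_{\mathbb P}(j)$ to $\Sigma_n$ and $O_{\mathbb P}(j^2)$ to $Q_n$. So on this event $|\Sigma_n|/\sqrt{Q_n}=w_I+o_{\mathbb P}(1)$. Given the event, $I$ is uniform on $\Lambda_n$. The limit law $\mathcal N(0,a)$ thus gives mass at least $\kappa e^{-\kappa}$ to $\{-1,0,1\}$, so $\kappa=0$.

The probability measures $N\tau(x)^2\,\mathbb P(\theta_0\in dx)$ are therefore tight. Every subsequence has a further subsequence along which $\gamma_n\to\gamma$ and these measures converge weakly to $\sigma^2\delta_0+\tau^2\nu$. Here $\nu$ is a Lévy measure and $\sigma^2+\int\tau^2d\nu=1$. We work along such a subsequence.

**Step 2: the joint limit.** For $t\ge0$, the function $(e^{\mathrm iux-tx^2}-1-\mathrm iu\tau(x))/\tau(x)^2$ extends to a bounded continuous function of $x$. Hence, locally uniformly in $u$,
$$
N\big(Ee^{\mathrm iu\theta_0-t\theta_0^2}-1\big)\to\psi(u,t), \tag{8}
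$$
where
$$
\psi(u,t)=\mathrm iu\gamma-\sigma^2\Big(t+\frac{u^2}2\Big)+\int\big(e^{\mathrm iux-tx^2}-1-\mathrm iu\tau(x)\big)\,\nu(dx).
$$
Let $L$ be the Lévy process with exponent $\psi(\cdot,0)$. Let $J_1,J_2,\dots$ be its jumps during $[0,1]$, in decreasing order of absolute value, and put $Q=\sigma^2+\sum_kJ_k^2$. Independence, (8) and the convergence of the weights give
$$
Ee^{\mathrm iu\Sigma_n-tQ_n}\to e^{a\psi(u,t)+(1-a)\psi(0,t)}=Ee^{\mathrm iuL(a)-tQ}. \tag{9}
$$
The equality follows from the Lévy–Itô decomposition. Thus $(\Sigma_n,Q_n)\Rightarrow(L(a),Q)$.

Suppose that $\mathbb P(Q=0)>0$. Then $\sigma=0$ and $0<\nu(\mathbb R)<\infty$, so $L$ is a compound Poisson process plus a linear drift. Tightness of $\Sigma_n/\sqrt{Q_n}$ forces $L(a)=0$ on $\{Q=0\}$, so the drift vanishes. With positive probability there is exactly one jump in $[0,1]$ and it occurs before time $a$. Then $|L(a)|=\sqrt Q>0$, which would give $\mathcal N(0,a)$ an atom.

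Hence $Q>0$ almost surely, and $L(a)/\sqrt Q$ has law $\mathcal N(0,a)$.

**Step 3: the second moment forces symmetry.** For $t>0$, put
$$
\phi(t)=Ee^{-tQ}=e^{\psi(0,t)},\qquad \mu(t)=\gamma+\int\big(xe^{-tx^2}-\tau(x)\big)\,\nu(dx).
$$
Then $\partial_u\psi(0,t)=\mathrm i\mu(t)$ and $\partial_u^2\psi(0,t)=\partial_t\psi(0,t)$. Differentiating the equality in (9) twice at $u=0$ gives
$$
E\big[L(a)^2e^{-tQ}\big]=-a\phi'(t)+a^2\mu(t)^2\phi(t).
$$
Integrating over $t>0$, we obtain
$$
a=E\big[L(a)^2/Q\big]=a+a^2\int_0^\infty\mu(t)^2\phi(t)\,dt.
$$
So $\mu\equiv0$, and therefore $\int x^3e^{-tx^2}\nu(dx)=-\mu'(t)=0$ for all $t>0$. By uniqueness of Laplace transforms, $\nu$ is symmetric. It follows that $\gamma=\mu(t)=0$.

**Step 4: one more moment excludes jumps.** Condition on the sizes $|J_k|$. The signs and times of the jumps are then independent and uniform. So $L(a)/\sqrt Q$ has the conditional law of
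$$
y_0\sqrt a\,G+\sum_{k\ge1}y_k\epsilon_k,\qquad y_0=\frac\sigma{\sqrt Q},\quad y_k=\frac{|J_k|}{\sqrt Q},\quad\sum_{k\ge0}y_k^2=1.
$$
Here $G$ and the $\epsilon_k$ are independent, $G$ is standard normal, and $\epsilon_k$ equals $1,-1,0$ with probabilities $a/2,\ a/2,\ 1-a$.

This conditional law is symmetric with variance $a$. Its cumulant of order $r\ge3$ is $c_r\sum_{k\ge1}y_k^r$, where $c_r$ is the corresponding cumulant of $\epsilon_1$. We have $c_4=a(1-3a)$, and $c_6=-2/9$ when $a=1/3$.

Take $r=4$ if $a\ne1/3$, and $r=6$ otherwise. All conditional cumulants of order below $r$ equal those of $\mathcal N(0,a)$. Hence the $r$th moment of $L(a)/\sqrt Q$ differs from that of $\mathcal N(0,a)$ by $c_rE\sum_{k\ge1}y_k^r$. This difference is zero and $c_r\ne0$, so there are no jumps.

Thus $\nu=0$, $\gamma=0$ and $\sigma^2=1$ for every subsequential limit. By (8) with $t=0$, we conclude that $b_n^{-1}\sum_iX_i\Rightarrow\mathcal N(0,1)$. ∎
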